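\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{A short existence proof for stationary, coplanar discrete Boltzmann equation models.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
Arkeryd and Nouri obtained renormalized solutions to stationary discrete velocity Boltzmann equations in the plane, for indata of finite mass and entropy, when the velocities are pairwise non-parallel and point into a common half-plane. This paper gives a short, self-contained proof of their theorem. A truncated problem is solved by Banach's fixed point theorem, and a weighted $L^1$ estimate shows that its solutions form a Cauchy sequence. No compactness argument is needed. The proof also shows that the collision term is integrable, and that the solution is the only non-negative mild solution with this property.
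\footnotetext[1]{2020 Mathematics Subject Classification; 35Q20, 82C40.}
\footnotetext[2]{Key words; stationary Boltzmann equation, discrete coplanar velocities, entropy, uniqueness.}

\section{Introduction.}

Discrete velocity models describe a gas whose particles move with finitely many velocities $v_1,\dots,v_p$ and interact through binary collisions. Here the gas is in a steady state and the velocities are coplanar, $v_i\in\R^2$. For densities $f=(f_i)_{1\leq i\leq p}$, the collision operator $Q$, its gain and loss parts $Q^\pm$ and the collision frequency $\nu$ are
\begin{align*}
&Q_i(f)=\sum_{j,l,m=1}^p\Gamma_{ij}^{lm}(f_lf_m-f_if_j)=Q_i^+(f)-Q_i^-(f),\\
&Q_i^-(f)=f_i\nu_i(f),\qquad \nu_i(f)=\sum_{j,l,m=1}^p\Gamma_{ij}^{lm}f_j.
\end{align*}
The collisions are reversible and conserve momentum and energy, that is
\begin{align}
&\Gamma_{ij}^{lm}=\Gamma_{ji}^{lm}=\Gamma_{lm}^{ij}\geq0,\label{symmetry}\\
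&v_i+v_j=v_l+v_m\quad\text{and}\quad |v_i|^2+|v_j|^2=|v_l|^2+|v_m|^2\quad\text{if }\Gamma_{ij}^{lm}>0.\label{conservation}
\end{align}
As in \cite{AN1}, it is assumed that
\begin{align}
&v_i\text{ and }v_j\text{ are not parallel for }i\neq j,\label{generic}\\
&\text{there is }n_0\in\R^2\text{ with }v_i\cdot n_0>0,\quad 1\leq i\leq p.\label{half-plane}
\end{align}
The models in \cite{AN1} are also normal, meaning that mass, momentum and energy span their collision invariants. That property will not be needed.

The gas occupies a bounded, strictly convex open set $\Omega\subset\R^2$, with $C^1$ boundary and inward unit normal $n$. Set
\begin{align*}
&\partial\Omega_i^\pm=\{Z\in\partial\Omega;\ \pm v_i\cdot n(Z)>0\}.
\end{align*}
The line through $z\in\Omega$ with direction $v_i$ enters $\Omega$ at a point $z_i^+(z)=z-s_i^+(z)v_i$ of $\partial\Omega_i^+$, and leaves it at a point $z+s_i^-(z)v_i$ of $\partial\Omega_i^-$. The problem to be solved is
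\begin{align}\label{bvp}
&v_i\cdot\nabla f_i=Q_i(f)\ \text{ in }\Omega,\qquad f_i=f_{bi}\ \text{ on }\partial\Omega_i^+,\qquad 1\leq i\leq p.
\end{align}
A non-negative $f$ is a mild solution if, for every $i$,
\begin{align}\label{mild}
&f_i(z)=f_{bi}(z_i^+(z))+\int_0^{s_i^+(z)}Q_i(f)(z-sv_i)ds,\quad\text{a.a. }z\in\Omega.
\end{align}
It is a renormalized solution (cf.\ \cite{DPL}) if, for every $i$, $Q_i^\pm(f)/(1+f_i)\in L^1(\Omega)$ and
\begin{align}\label{renormalized}
&v_i\cdot\nabla\ln(1+f_i)=\frac{Q_i(f)}{1+f_i}\ \text{ in }\Omega,\qquad f_i=f_{bi}\ \text{ on }\partial\Omega_i^+,
\end{align}
in the sense of distributions. Its mass is $\sum_i\int_\Omega f_i\,dz$, its entropy is $\sum_i\int_\Omega f_i\ln f_i\,dz$, and its entropy dissipation is
\begin{align*}
&D(f)=\sum_{i,j,l,m=1}^p\Gamma_{ij}^{lm}\int_\Omega(f_lf_m-f_if_j)\ln\frac{f_lf_m}{f_if_j}\,dz.
\end{align*}
Here $(x-y)\ln\frac xy$ is taken to be $0$ if $x=y=0$, and $+\infty$ if exactly one of $x,y$ vanishes. This makes it non-negative and lower semicontinuous on $[0,+\infty[^2$. Writing $L^1_+(\Omega)$ for the non-negative elements of $L^1(\Omega)$, the result reads as follows.

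\begin{theorem}\label{main}
Assume \eqref{symmetry}--\eqref{half-plane}, and let the indata $f_{bi}\geq0$ satisfy
\begin{align}\label{indata}
&\int_{\partial\Omega_i^+}v_i\cdot n\,f_{bi}(1+\ln f_{bi})\,d\sigma<+\infty,\quad1\leq i\leq p.
\end{align}
Then \eqref{bvp} has a renormalized solution $f\in(L^1_+(\Omega))^p$ with finite mass, entropy and entropy dissipation.\\
Moreover, $f_if_j\in L^1(\Omega)$ for $i\neq j$, and $f$ is the unique non-negative mild solution such that $Q(f)\in(L^1(\Omega))^p$.
\end{theorem}

The first assertion is the main theorem of Arkeryd and Nouri \cite{AN1}. Their proof applies Schauder's theorem to a damped, mollified and truncated problem, and removes damping and mollifiers by alternating monotone schemes. It then removes the truncation by the Kolmogorov--Riesz theorem, outside small sets of characteristics. In \cite{AN2} and \cite{AN3} the same authors state existence theorems without \eqref{half-plane}, the first under an additional condition on the collisions. Both keep the approximations of \cite{AN1} and the Kolmogorov--Riesz argument, and neither asserts finite entropy. For the planar Broadwell model, which violates \eqref{generic}, see \cite{CIS}.

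The a priori bounds used below are those of Arkeryd and Nouri, proved again here for a different approximation. The control of the outflow and the comparison of a density with its outgoing value are in \cite{AN1}. The uniform bound for the collision frequency along characteristics, obtained from momentum conservation, is in the proof of \cite[Proposition 3.1]{AN3}.

Under \eqref{half-plane} the variable $n_0\cdot z$ behaves like a time, and the other ideas come from the evolutionary theory in one space dimension. Estimating products of transversal waves through the $L^1$ norms of their derivatives along characteristics is due to Tartar \cite{T2}. Using entropy to gain smallness for large data goes back to Crandall and Tartar, see \cite{T1}. For further results of that theory, on global existence and $L^1$ stability, see \cite{Be}, \cite{Bo}, \cite{To} and \cite{HT}. The exponential weight is Bielecki's device \cite{Bi}, and cutting off the density inside the collision operator is classical, cf.\ \cite{A}. None of these results is invoked in the proof.

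The simplification comes from replacing all compactness arguments by one stability estimate, Lemma \ref{stability}. Section \ref{S2} solves a truncated problem by contraction. Section \ref{S3} bounds each density by a function which is constant along its characteristics and uniformly integrable across them. In Section \ref{S4} these bounds and the stability estimate show that the approximations form a Cauchy sequence in $L^1$.

\section{Approximations.}\label{S2}

Write $x\wedge y=\min(x,y)$, $x^+=\max(x,0)$, $\ln^+x=(\ln x)^+$, and $|u|=\sum_i|u_i|$ for $u\in\R^p$. Constants denoted by $c$ depend only on the model, $n_0$ and $\Omega$. Those denoted by $c_b$ may also depend on the indata.

If $\Gamma_{ii}^{lm}>0$, then \eqref{conservation} gives $|v_l-v_m|^2=2|v_l|^2+2|v_m|^2-|v_l+v_m|^2=0$, hence $l=m=i$. The coefficients $\Gamma_{ii}^{ii}$ contribute neither to $Q$ nor to $D$, and are set to zero. Then $\nu_i(f)$ does not involve $f_i$, and $Q$ only contains products of two different components. In particular,
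\begin{align}\label{lipschitz}
&|Q(u)-Q(w)|\leq c\sum_{i\neq j}|u_i-w_i|(u_j+w_j),\quad u,w\in[0,+\infty[^p.
\end{align}
By \eqref{symmetry}, for all $u,\psi\in\R^p$,
\begin{align}\label{weak}
&\sum_i\psi_iQ_i(u)=\frac14\sum_{i,j,l,m}\Gamma_{ij}^{lm}(u_lu_m-u_iu_j)(\psi_i+\psi_j-\psi_l-\psi_m).
\end{align}
Hence $\sum_iQ_i(u)=0$, and $\sum_iv_iQ_i(u)=0$ by \eqref{conservation}.

Set $\pi_i(z)=\det(v_i,z)$ and $I_i=\pi_i(\Omega)$. The $i$-characteristics are the segments
\begin{align*}
&L_i(a)=\{z\in\Omega;\ \pi_i(z)=a\},\quad a\in I_i,
\end{align*}
always parametrized as $s\mapsto z+sv_i$. Their lengths are bounded, and
\begin{align}\label{fubini}
&\int_\Omega\phi\,dz=\int_{I_i}\Big(\int_{L_i(a)}\phi\,ds\Big)da.
\end{align}
For $j\neq i$ the number $d_{ij}=\det(v_i,v_j)$ is non-zero by \eqref{generic}, and $\pi_j$ varies along $L_i(a)$ at the rate $-d_{ij}$. Therefore, for $h\geq0$ on $I_j$,
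\begin{align}\label{crossing}
&\int_{L_i(a)}h\circ\pi_j\,ds\leq\frac1{|d_{ij}|}\int_{I_j}h,\quad a\in I_i,\quad j\neq i.
\end{align}
The map $\pi_i$ is a bijection from $\partial\Omega_i^\pm$ onto $I_i$ which turns $|v_i\cdot n|d\sigma$ into $da$. So $f_{bi}=b_i\circ\pi_i$, where $b_i:I_i\to[0,+\infty[$ can be taken Borel measurable, and \eqref{indata} means that $b_i(1+\ln^+b_i)\in L^1(I_i)$. The operator
\begin{align*}
&J_i\phi(z)=\int_0^{s_i^+(z)}\phi(z-sv_i)ds
\end{align*}
is bounded on $L^1(\Omega)$ by \eqref{fubini}, and the mild form \eqref{mild} reads $f_i=b_i\circ\pi_i+J_iQ_i(f)$.

\begin{lemma}\label{approximation}
For every integer $k\geq2$ there are Borel functions $F_i^k$ on $\Omega$, with $\inf_\Omega F_i^k>0$, such that at every point of $\Omega$
\begin{align}\label{Fk}
&F_i^k=b_i\circ\pi_i+\frac1k+J_iQ_i(U^k),\quad\text{where }U_i^k=F_i^k\wedge k,\quad1\leq i\leq p.
\end{align}
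\end{lemma}
\underline{Proof of Lemma \ref{approximation}.}\\
The map $N(x)=Q(x_1^+\wedge k,\dots,x_p^+\wedge k)$ is bounded and Lipschitz on $\R^p$. Give the bounded Borel functions $q:\Omega\to\R^p$ the complete norm $\|q\|_\lambda=\sup_{z\in\Omega}e^{-\lambda n_0\cdot z}|q(z)|$, $\lambda>0$, and set $F_i[q]=b_i\circ\pi_i+\frac1k+J_iq_i$. By \eqref{half-plane},
\begin{align*}
&e^{-\lambda n_0\cdot z}|J_iq_i(z)|\leq\|q\|_\lambda\int_0^{+\infty}e^{-\lambda s\,v_i\cdot n_0}ds=\frac{\|q\|_\lambda}{\lambda\,v_i\cdot n_0}.
\end{align*}
So $q\mapsto N(F[q])$ is a contraction for large $\lambda$. Let $q$ be its fixed point and $F^k=F[q]$. Along an $i$-characteristic, $F_i^k$ is Lipschitz and starts from a value at least $\frac1k$. As long as it is positive, its derivative is at least $-ckF_i^k$. Hence $F_i^k\geq\frac1ke^{-cks_i^+}$ in $\Omega$. The positive parts in $N$ can thus be dropped, which gives \eqref{Fk}.
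\cqfd

The value of $F_i^k$ at the outgoing end of $L_i(a)$ is
\begin{align}\label{outgoing}
&g_i^k(a)=b_i(a)+\frac1k+\int_{L_i(a)}Q_i(U^k)ds.
\end{align}

\begin{lemma}\label{outflow}
Uniformly in $k$,
\begin{align*}
&\sum_{i=1}^p\int_{I_i}g_i^k\big(1+\ln^+(g_i^k\wedge k)\big)da+D(U^k)\leq c_b.
\end{align*}
\end{lemma}
\underline{Proof of Lemma \ref{outflow}.}\\
Integrate \eqref{outgoing} in $a$ and sum over $i$. Since $\sum_iQ_i=0$,
\begin{align*}
&\sum_i\int_{I_i}g_i^k\,da=\sum_i\int_{I_i}\Big(b_i+\frac1k\Big)da\leq c_b.
\end{align*}
The function $H(x)=x\ln(x\wedge k)-(x\wedge k)$ is $C^1$ on $]0,+\infty[$, with $H'(x)=\ln(x\wedge k)$. So the derivative of $H(F_i^k)$ along $i$-characteristics is the bounded function $Q_i(U^k)\ln U_i^k$. Integrating it over $\Omega$ and using \eqref{weak} with $\psi_i=\ln U_i^k$ gives
\begin{align*}
&\sum_i\int_{I_i}H(g_i^k)da+\frac14D(U^k)=\sum_i\int_{I_i}H\Big(b_i+\frac1k\Big)da.
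\end{align*}
The lemma follows, since $x\ln^+(x\wedge k)-x-1\leq H(x)\leq x\ln^+x$.
\cqfd

\section{Bounds along the characteristics.}\label{S3}

The first lemma of this section is the momentum estimate of \cite{AN3}.

\begin{lemma}\label{frequency}
For all $k$, $i$ and $a\in I_i$,\quad $\displaystyle\int_{L_i(a)}\nu_i(U^k)ds\leq c_b$.
\end{lemma}
\underline{Proof of Lemma \ref{frequency}.}\\
Let $\Omega'=\{z\in\Omega;\ \pi_i(z)<a\}$ and $j\neq i$. A $j$-characteristic that meets $\Omega'$ does so in a segment, and the integral of $Q_j(U^k)$ over that segment is the increment of $F_j^k$ between its ends. These ends lie on $\partial\Omega$ or on $L_i(a)$. Each point of $L_i(a)$ is an end of exactly one such segment, the final end if $d_{ij}>0$ and the initial end if $d_{ij}<0$. Integrate over all $j$-characteristics by \eqref{fubini}. As $|d\pi_j|=|d_{ij}|ds$ on $L_i(a)$, it follows that
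\begin{align*}
&d_{ij}\int_{L_i(a)}F_j^k\,ds=\int_{\Omega'}Q_j(U^k)dz+R_j,\qquad|R_j|\leq\int_{I_j}\Big(b_j+\frac1k+g_j^k\Big)\leq c_b,
\end{align*}
where $R_j$ collects the ends on $\partial\Omega$ and is bounded by Lemma \ref{outflow}. Multiply by $d_{ij}$ and sum over $j\neq i$. The collision terms cancel, because $\sum_{j\neq i}d_{ij}Q_j=\det(v_i,\sum_jv_jQ_j)=0$. Thus
\begin{align*}
&\sum_{j\neq i}d_{ij}^2\int_{L_i(a)}F_j^k\,ds\leq c_b.
\end{align*}
Since $\nu_i(U^k)\leq c\sum_{j\neq i}F_j^k$ and $d_{ij}\neq0$ for $j\neq i$, the lemma is proved.
\cqfd

\begin{lemma}\label{majorant}
There are functions $G_i^k\geq0$ on $I_i$ such that $F_i^k\leq G_i^k\circ\pi_i$ in $\Omega$, and
\begin{align}
&\int_{I_i}G_i^k\big(1+\ln^+(G_i^k\wedge k)\big)da\leq c_b,\label{G-entropy}\\
&\int_{I_i}(G_i^k-\Lambda)^+da\leq\frac{c_b}{\ln\Lambda},\quad1<\Lambda\leq k.\label{G-tail}
\end{align}
\end{lemma}
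\underline{Proof of Lemma \ref{majorant}.}\\
Along an $i$-characteristic, $\frac d{ds}\ln F_i^k\geq-\nu_i(U^k)$. Integrating from a point of $\Omega$ to the outgoing end and using Lemma \ref{frequency} gives $F_i^k\leq Kg_i^k\circ\pi_i$, with $K=e^{c_b}\geq1$. Take $G_i^k=Kg_i^k$. Then \eqref{G-entropy} follows from Lemma \ref{outflow}, since $\ln^+((Kx)\wedge k)\leq\ln K+\ln^+(x\wedge k)$. It implies \eqref{G-tail}, since $\ln^+(G_i^k\wedge k)\geq\ln\Lambda$ where $G_i^k>\Lambda$.
\cqfd

\section{The passage to the limit in the approximations.}\label{S4}

The next lemma gives both the convergence of the approximations and the uniqueness. In it each density is dominated by a constant plus a function of small integral. An exponential weight absorbs the constant, and transversality absorbs the rest.

\begin{lemma}\label{stability}
There is $\delta>0$ with the following property. Let $u,w:\Omega\to[0,+\infty[^p$ be measurable, with $r:=|Q(u)-Q(w)|\in L^1(\Omega)$. Suppose that for some $\Lambda>0$ and some non-negative $h_i,\beta_i\in L^1(I_i)$ with $\|h_i\|_{L^1}\leq\delta$,
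\begin{align}\label{hypotheses}
&u_i+w_i\leq\Lambda+h_i\circ\pi_i,\qquad|u_i-w_i|\leq\beta_i\circ\pi_i+J_ir\quad\text{a.e. in }\Omega,\quad1\leq i\leq p.
\end{align}
Then $\|r\|_{L^1(\Omega)}\leq e^{c\Lambda}\sum_i\|\beta_i\|_{L^1(I_i)}$.
\end{lemma}
\underline{Proof of Lemma \ref{stability}.}\\
Set $\lambda=\Lambda/\delta$, $\omega(z)=e^{-\lambda n_0\cdot z}$ and $m_j=\Lambda+h_j\circ\pi_j$. For $j\neq i$ and $z\in\Omega$, \eqref{half-plane} and \eqref{crossing} give
\begin{align*}
&\int_0^{s_i^-(z)}(\omega m_j)(z+sv_i)ds\leq\omega(z)\Big(\frac\Lambda{\lambda\,v_i\cdot n_0}+\frac\delta{|d_{ij}|}\Big)\leq c\,\delta\,\omega(z).
\end{align*}
In particular $\int_{L_i(a)}\omega m_j\,ds\leq c\,\delta\sup_\Omega\omega$. Using \eqref{fubini}, and exchanging the order of integration on each $i$-characteristic in the second line,
\begin{align*}
&\int_\Omega\omega m_j\,(\beta_i\circ\pi_i)\,dz\leq c\,\delta\,(\sup_\Omega\omega)\,\|\beta_i\|_{L^1},\\
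&\int_\Omega\omega m_j\,J_ir\,dz=\int_\Omega r(z)\int_0^{s_i^-(z)}(\omega m_j)(z+sv_i)ds\,dz\leq c\,\delta\int_\Omega\omega r\,dz.
\end{align*}
By \eqref{lipschitz} and \eqref{hypotheses}, $r\leq c\sum_{i\neq j}m_j(\beta_i\circ\pi_i+J_ir)$. Hence
\begin{align*}
&\int_\Omega\omega r\,dz\leq c_0\,\delta\Big(\int_\Omega\omega r\,dz+(\sup_\Omega\omega)\sum_i\|\beta_i\|_{L^1}\Big),
\end{align*}
where $c_0>0$ depends only on the model and $n_0$. Choose $\delta=\frac1{2c_0}$. The integral on the right is finite and can be absorbed on the left. It remains to note that $\sup_\Omega\omega\leq e^{c\Lambda}\inf_\Omega\omega$.
\cqfd

\begin{lemma}\label{cauchy}
The sequence $(Q(U^k))_{k\geq2}$ is a Cauchy sequence in $(L^1(\Omega))^p$.
\end{lemma}
\underline{Proof of Lemma \ref{cauchy}.}\\
By \eqref{G-tail} there is $\Lambda_0>1$ such that $\|(G_i^k-\Lambda_0)^+\|_{L^1}\leq\frac\delta2$ for all $i$ and all $k\geq\Lambda_0$. Let $k'\geq k\geq\Lambda_0$, $u=U^k$ and $w=U^{k'}$. The function $r=|Q(u)-Q(w)|$ is bounded. The first inequality in \eqref{hypotheses} holds with
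\begin{align*}
&\Lambda=2\Lambda_0,\qquad h_i=(G_i^k-\Lambda_0)^++(G_i^{k'}-\Lambda_0)^+.
\end{align*}
For the second, insert $F_i^k\wedge k'$ between $u_i$ and $w_i$, and use \eqref{Fk}:
\begin{align*}
&|u_i-w_i|\leq(F_i^k-k)^++|F_i^k-F_i^{k'}|\leq\beta_i\circ\pi_i+J_ir,\qquad\beta_i=(G_i^k-k)^++\frac1k.
\end{align*}
By \eqref{G-tail}, $\|\beta_i\|_{L^1}\leq c_b/\ln k$. Since $\Lambda$ does not depend on $k$ or $k'$, Lemma \ref{stability} gives
\begin{align}\label{rate}
&\|Q(U^k)-Q(U^{k'})\|_{L^1(\Omega)}\leq\frac{c_b}{\ln k},\quad k'\geq k\geq\Lambda_0.
\end{align}
\cqfd

\noindent\underline{Proof of Theorem \ref{main}.}\\
Let $q$ be the $L^1$ limit of $Q(U^k)$, and set $f_i=b_i\circ\pi_i+J_iq_i$. By \eqref{Fk}, $F^k\to f$ in $L^1$, so $f\in(L^1_+(\Omega))^p$. Along a subsequence, $F^k\to f$ and $Q(U^k)\to q$ almost everywhere. Then also $U^k\to f$ almost everywhere, whence $q=Q(f)$. Thus $f$ is a mild solution of finite mass, with $Q(f)\in(L^1(\Omega))^p$.

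Since $U_i^k\leq(G_i^k\wedge k)\circ\pi_i$, it follows from \eqref{fubini}, \eqref{crossing} and \eqref{G-entropy} that
\begin{align*}
&\int_\Omega U_i^k\ln^+U_i^k\,dz\leq c_b,\qquad\int_\Omega U_i^kU_j^k\,dz\leq\frac{\|G_i^k\|_{L^1}\|G_j^k\|_{L^1}}{|d_{ij}|}\leq c_b,\quad i\neq j.
\end{align*}
Also $D(U^k)\leq c_b$ by Lemma \ref{outflow}. By Fatou's lemma these three bounds hold for $f$. As $x\ln x\geq-1$, $f$ has finite entropy. It has finite entropy dissipation, and $f_if_j\in L^1(\Omega)$ for $i\neq j$. In particular $Q_i^\pm(f)/(1+f_i)$ is integrable. This stays true if the discarded terms $\Gamma_{ii}^{ii}f_i^2$ are put back in $Q_i^\pm$, because $f_i^2/(1+f_i)\leq f_i$.

On almost every $i$-characteristic, $f_i$ is absolutely continuous, with ingoing value $f_{bi}$ and derivative $Q_i(f)$. Its outgoing value $b_i(a)+\int_{L_i(a)}Q_i(f)ds$ is integrable in $a$. For $\varphi\in C^1(\bar\Omega)$, differentiate $\varphi\ln(1+f_i)$ along these characteristics and integrate by \eqref{fubini}. This gives
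\begin{align*}
&\int_\Omega\Big(\ln(1+f_i)\,v_i\cdot\nabla\varphi+\varphi\frac{Q_i(f)}{1+f_i}\Big)dz\\
&\qquad=\int_{\partial\Omega_i^-}\varphi\ln(1+f_i)\,|v_i\cdot n|\,d\sigma-\int_{\partial\Omega_i^+}\varphi\ln(1+f_{bi})\,v_i\cdot n\,d\sigma,
\end{align*}
which is \eqref{renormalized}. So $f$ is a renormalized solution.

Finally, let $u$ and $w$ be non-negative mild solutions with integrable collision terms. By \eqref{mild}, $u_i+w_i\leq G_i\circ\pi_i$, where
\begin{align*}
&G_i(a)=2b_i(a)+\int_{L_i(a)}\big(|Q_i(u)|+|Q_i(w)|\big)ds
\end{align*}
belongs to $L^1(I_i)$. For $\Lambda$ large, Lemma \ref{stability} applies with $h_i=(G_i-\Lambda)^+$ and $\beta_i=0$. Hence $Q(u)=Q(w)$, and $u=w$ by \eqref{mild}.
\cqfd

\begin{remark}
The proof is constructive. Each $F^k$ is a limit of Picard iterates, and \eqref{rate} gives $\|F^k-f\|_{L^1(\Omega)}\leq c_b/\ln k$ for large $k$. The entropy dissipation bound plays no part in the convergence.
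\end{remark}
\begin{remark}
The convexity of $\Omega$ is used, but not its strictness. Assumption \eqref{half-plane} is used for the exponential weights in Lemmas \ref{approximation} and \ref{stability}. The argument therefore does not cover the models without \eqref{half-plane} that are considered in \cite{AN2} and \cite{AN3}.
\end{remark}

\end{document}
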